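\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\qm}{q^{\mathrm{mod}}_\Delta}
\newcommand{\qs}{q^{\mathrm{step}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}

\title[KdV shock waves without decay assumptions]{Shock waves of the Korteweg--de Vries equation without decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

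\begin{document}

\begin{abstract}
We prove that a smooth solution of the Korteweg--de Vries equation approaches the Gurevich--Pitaevskii shock wave, in mean square and up to a slowly varying phase shift, if and only if its initial data approach the two backgrounds in Ces\`aro mean. No rate of decay, spectral assumption or time-independent bound on the solution is needed, and the shock wave is stable under small perturbations which do not decay at all. The mean cannot be replaced by the supremum: we construct steplike initial data for which uniform asymptotics fail inside the modulated elliptic wave region.
\end{abstract}
\maketitle

\section{Introduction}
Solutions of the Korteweg--de Vries (KdV) equation with initial data $q_0$ tending to $-c^2$ at $-\infty$ and to $0$ at $+\infty$ are expected to develop a modulated elliptic wave in the region $-6c^2t<x<4c^2t$, as predicted by Gurevich and Pitaevskii \cite{GP}. This wave was derived from a Riemann--Hilbert (R-H) problem in \cite{EGKT}, \cite{EGT}. Piorkowski \cite{P} proved that it approximates the solution up to $O(t^{-1})$, locally uniformly in $x/t$, for smooth nonresonant data without solitons which approach their limits at an exponential rate larger than $c$. Egorova, Piorkowski and Teschl \cite{EPT} allow solitons, a resonance and any exponential rate (see also \cite{GGJM} for soliton gases, and \cite{EMT} for polynomial decay in the soliton region).

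The decay assumptions come from the scattering transform and play no role in the prediction itself. In this paper we determine the exact class of smooth data which produce the shock wave. We show that the solution approaches it in mean square over $|x|\le Rt$ for every $R$, up to a slowly varying phase shift, if and only if
\begin{equation}\label{cesaro}
\lim_{Y\to\infty}\frac1Y\int_0^Y\big(|q_0(x)|^2+|q_0(-x)+c^2|^2\big)\,dx=0 .
\end{equation}
This admits tails which decay arbitrarily slowly, and even infinitely many bumps of a fixed size. Sufficiency follows from a stability theorem which also covers small periodic or random perturbations of steplike data. One might hope that the asymptotics remain uniform whenever $q_0$ actually converges at $\pm\infty$. We disprove this, with data which differ from the step by a function lying in $L^p(\R)$ for all $p>2$.

No R-H problem is available under \eqref{cesaro}. We study instead the exponential growth rate of the Weyl solutions, and identify it with the $g$-function of \cite{EGKT} by the maximum principle. This is in the spirit of the variational problem of Lax and Levermore \cite{LL}. We then pass to the local shape of the solution by an inequality of Kotani \cite{K84}; for a time-independent analogue of this step see \cite{Si}. The main difficulty is that the solution is not known to stay bounded. To overcome it we use that smooth potentials are almost reflectionless at high energies, a property which also underlies Kotani's construction of the KdV flow \cite{K23}.

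Section 2 recalls the modulated elliptic wave and the Weyl theory we need. Section 3 contains a priori estimates for arbitrary smooth solutions, and Section 4 computes the growth rate. The main results are stated in Section 5, which also contains the proof of the asymptotics. A short discussion follows, and the counterexample is constructed in the appendix.

\section{Preliminaries}

\subsection{Initial data}
Let $C_b^\infty$ be the space of real smooth functions on $\R$ which are bounded together with all their derivatives. A \emph{smooth solution} is a real smooth function with
\[
q_t=6qq_x-q_{xxx},\qquad (x,t)\in\R\times[0,\infty),
\]
such that every $\partial_x^jq$, $j\ge0$, is bounded on every strip $\R\times[0,T]$. We write $q_0=q(\cdot,0)$, fix $c>0$, and put $\qs=-c^2\mathbf 1_{(-\infty,0)}$.

Throughout, $q_0$ lies in a bounded set $\mathcal B\subset C_b^\infty$, that is, a set on which each derivative is uniformly bounded. We may assume that $\mathcal B$ is translation invariant. Put
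\[
C_0=2+c^2+\sup_{\mathcal B}\|q_0\|_\infty,\qquad \tilde q=q+C_0 .
\]
Constants $C$ may depend on $c$, $\mathcal B$ and auxiliary exponents, but not on the solution. The spectral parameter is $z=\la+\I\tau$. We set $\jb z=2+|z|$, $\Omega=\C\setminus[-C_0,\infty)$ and
\[
k=\sqrt z,\qquad k_1=\sqrt{z+c^2},\qquad k_0=\sqrt{z+C_0},
\]
where these three roots have nonnegative imaginary part.

\subsection{The modulated elliptic wave}
The following is taken from \cite{EGKT}, \cite{EGT}, where $\xi=v/12$. For $v=x/t\in(-6c^2,4c^2)$ define $a=a(v)$ by
\begin{equation}\label{whitham}
v=2(c^2+a^2)-\frac{4a^2(c^2-a^2)K}{c^2E-(c^2-a^2)K},
\end{equation}
where $K$, $E$ are the complete elliptic integrals of modulus $a/c$. The function $a$ is smooth and increases from $0$ to $c$. Given a real phase shift $\Delta$, put
\[
\qm(x,t)=2a^2\sn^2\Big(c\big(x-2(c^2+a^2)t\big)+\frac K\pi\Delta,\ \frac ac\Big)-a^2-c^2 .
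\]
The leading term in \cite{P} has this form, with $\Delta$ a function of $v$. The corresponding local profiles and their spectrum are
\[
\T_v=\big\{2a^2\sn^2(c(\cdot+y_0),a/c)-a^2-c^2:y_0\in\R\big\},\quad \Sigma_v=[-c^2,-a^2]\cup[0,\infty).
\]
Equation \eqref{whitham} says that $\partial_a[(v-2(c^2+a^2))/K]=0$. Hence, for constant $\Delta$ and bounded $y$, the function $y\mapsto\qm(vt+y,t)$ is within $O(t^{-1})$ of an element of $\T_v$, locally uniformly in $v$. Every element arises from some $\Delta\in[0,2\pi]$.

For $v\le-6c^2$ we put $\qm=-c^2$, $\T_v=\{-c^2\}$, $\Sigma_v=[-c^2,\infty)$. For $v\ge4c^2$ we put $\qm=0$, $\T_v=\{0\}$, $\Sigma_v=[0,\infty)$.

Let $u_v(z)=-\im g$, where
\[
g=\begin{cases}4k_1^3+(v-6c^2)k_1,&v\le-6c^2,\\
12\int_{\I c}^k(s^2+\mu^2)\sqrt{\frac{s^2+a^2}{s^2+c^2}}\,ds,&-6c^2<v<4c^2,\\
4k^3+vk,&v\ge4c^2,\end{cases}
\]
and $\mu^2=v/12+(c^2-a^2)/2$. In the middle case $0<\mu<a$, and \eqref{whitham} is equivalent to $u_v(0)=u_v(-a^2)$. We have:
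\begin{enumerate}[(i)]
\item $u_v$ is continuous on $\C$, even in $\tau$, harmonic off $\Sigma_v$, and zero on $\Sigma_v$;
\item $u_v+\im(4k^3+vk)\to0$ as $z\to\infty$;
\item $u_v\le0$ on $[-c^2,0]$, and $u_v$ is subharmonic off $[0,\infty)$.
\end{enumerate}
To see (iii) in the middle case, note that $u_v$ decreases on $(-a^2,-\mu^2)$, increases on $(-\mu^2,0)$, and satisfies
\begin{equation}\label{slope}
\partial_\tau u_v(\la+\I0)=6|\la+\mu^2|\sqrt{\frac{\la+a^2}{\la(\la+c^2)}}>0,\qquad -c^2<\la<-a^2 .
\end{equation}
In the other two cases (iii) is read off from the formula for $g$.

\subsection{Weyl functions}
Let $Q\in L^2_{\rm loc}(\R)$ be real, with $L_Q=-\partial_x^2+Q\ge1-C_0$. Then $L_Q$ is in the limit point case. For $z\in\Omega$ the Weyl solutions $\psi_\pm\in L^2(\R_\pm)$ have no zeros, and we put
\[
m_\pm=\pm\frac{\psi_\pm'}{\psi_\pm},\quad G=\frac{-1}{m_++m_-},\quad
\mathbf e_\pm=\begin{pmatrix}1\\ \pm m_\pm\end{pmatrix},\quad
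M=\frac G2(\mathbf e_+\mathbf e_-^\top+\mathbf e_-\mathbf e_+^\top).
\]
The functions $m_\pm$, $G$, $M$ are Herglotz in $z$, the measure of $M$ has the spectrum as its support, and $2\sqrt{-z}\,G\to1$ as $z\to-\infty$ (see \cite[Ch.~9]{Te}). They are continuous under weak convergence of $Q$ in $L^2_{\rm loc}$, by convergence of the Weyl discs. If $Q\in C_b^\infty$, they have full asymptotic expansions as $z\to\infty$ outside any sector about $\R_+$, beginning with
\begin{equation}\label{mexp}
m_+=\I k+\frac Q{2\I k}+\frac{Q'}{4k^2}+O(k^{-3}).
\end{equation}
The Riccati equations $\pm m_\pm'+m_\pm^2=Q-z$ give, for $\tau>0$ (cf.~\cite{JM}, \cite{K84}),
\begin{equation}\label{ident}
\begin{gathered}
m_+-m_-=(\log G)',\qquad \re m_\pm=-\frac{\tau}{2\im m_\pm}\mp\frac12(\log\im m_\pm)',\\
2G=\partial_z(m_++m_-)-\big(G\,\partial_z(m_+-m_-)\big)'.
\end{gathered}
\end{equation}
We also need the classical description of one-gap potentials.

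\begin{lemma}\label{onegap}
Suppose that for all rational $y$ the measure of $G(y;\cdot)$ is supported in $\Sigma_v$, and $\re G(y;\la+\I0)=0$ for a.e.\ $\la\in\Sigma_v$. Then $Q\in\T_v$.
\end{lemma}
\begin{proof}
Let $-6c^2<v<4c^2$ and $\mathcal R(z)=-z(z+a^2)(z+c^2)$. Since $G$ increases in the gap, its exponential Herglotz representation gives $G=(d(y)-z)/(2\sqrt{\mathcal R})$ with $d(y)\in[-a^2,0]$. By continuity this holds for all $y$. Inserting it into the identity $G'^2-2GG''+4(Q-z)G^2=1$, we find
\[
Q=-a^2-c^2-2d,\qquad d'^2=4\mathcal R(d),\qquad d''=2\mathcal R'(d).
\]
Thus $d=-a^2\sn^2(c(y+y_0),a/c)$. For the other $v$ the same argument shows that $Q=\min\Sigma_v$.
\end{proof}

\subsection{Time evolution}
For a smooth solution $q$ consider the Lax pair
\begin{equation}\label{lax}
-\psi_{xx}+q\psi=z\psi,\qquad \psi_t=(2q+4z)\psi_x-q_x\psi .
\end{equation}
Let $\Phi(x,t;z)$ be the matrix which transports $(\psi,\psi_x)^\top$ from $(0,0)$ to $(x,t)$. It is entire in $z$, real on $\R$, and has determinant one. Put
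\[
N=N(t)=C_0+\sup_{\R\times[0,t]}|q|,\qquad \sigma=\sqrt{|z|+N}.
\]
At times up to $t$, solutions of \eqref{lax} grow at most like $\E^{\sigma|x|}$, and rescaling $x$ shows that
\begin{equation}\label{local}
|\psi(x)|^2+|\psi_x(x)|^2\le C\sigma^3\Big|\int_x^{x\pm1/\sigma}|\psi|^2dy\Big| .
\end{equation}

\begin{lemma}\label{gron}
Let $\omega>0$ be bounded, with $|\omega^{(j)}|\le C\theta^j\omega$ for $j\le3$, where $\theta\le C\sigma$. Then solutions of \eqref{lax} satisfy
$\int\omega|\psi(\cdot,t)|^2\le\E^{C\theta\sigma^2t}\int\omega|\psi(\cdot,0)|^2$.
\end{lemma}
\begin{proof}
A computation gives
\[
\partial_t|\psi|^2=\partial_x\big(2\partial_x^2|\psi|^2+(12\la-6q)|\psi|^2\big).
\]
Test this against $\omega/(1+\eps\cosh3\sigma x)$, which satisfies the hypothesis with $\theta=\sigma$, uniformly in $\eps$. By Gronwall's inequality, $\int\omega|\psi|^2$ is bounded on $[0,t]$ if it is finite initially. We may therefore let $\eps\to0$ in the tested identity and apply Gronwall's inequality again.
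\end{proof}

The choice $\omega=(1+\E^{\mp3\sigma x})^{-1}$ shows that Weyl solutions remain Weyl solutions under \eqref{lax} (cf.~\cite{Ry08}). We normalize them by $\psi_\pm(0,0)=1$ and put
\[
h(x,t;z)=\log|\psi_+(x,t;z)|,\qquad\text{so that }\partial_xh=\re m_+ .
\]
Then $\psi_+\psi_-=G(x,t)/G(0,0)$ and $M(x,t)=\Phi M(0,0)\Phi^\top$. In particular $L_{q(\cdot,t)}\ge1-C_0$, and $h$ is harmonic in $\Omega$ and even in $\tau$.

Green's formula and \eqref{local} give $1+|m_\pm|^2\le C\sigma^3\im m_\pm/\tau$, so
\begin{equation}\label{poly}
|m_\pm|+|\im m_\pm|^{-1}+|G|+|G|^{-1}\le C\sigma^3/|\tau| .
\end{equation}
For real $z\le-C_0$ we have $|m_\pm|\le\sigma$, as for any global real solution of the Riccati equation. Finally, let $\mathbf p,\mathbf p'\in\R\times[0,t]$. In the bases $\mathbf e_\pm(\mathbf p)$ and $\mathbf e_\pm(\mathbf p')$, the matrix $\Phi(\mathbf p')\Phi(\mathbf p)^{-1}$ is diagonal with entries $\psi_\pm(\mathbf p')/\psi_\pm(\mathbf p)$. Therefore
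\begin{equation}\label{key}
\log\|\Phi(\mathbf p')\Phi(\mathbf p)^{-1}\|=|h(\mathbf p')-h(\mathbf p)|+O\big(\log(2+\sigma^3/|\tau|)\big).
\end{equation}
The left-hand side is subharmonic on all of $\C$. This is the basic fact behind Sections 3 and 4.

\section{A priori estimates}
In this section $q_0\in\mathcal B$ is arbitrary and $t\ge1$.

\subsection{High energies}
\begin{lemma}\label{wkb}
Fix an integer $p\ge1$. As $\la\to+\infty$, uniformly for $\la^{-p}\le\tau\le1$ and $y\in\R$, we have at the point $(y,0)$
\begin{equation}\label{wkb1}
m_\pm=\I k+O(1),\quad m_++\overline{m_-}=O(\tau),\quad h=-(1+o(1))\frac{y\tau}{2\sqrt\la}+O(1).
\end{equation}
For $\la\ge-C_0$ and $|\tau|\le1$, with $\theta_p=|\tau|\jb z^{-1/2}+\jb z^{-p}$, we have
\begin{equation}\label{wkb2}
\|\Phi(y,0;z)\|\le C\jb z\E^{C\theta_p|y|},\qquad
\|\Phi(0,t;z)\|\le C\sigma^{p+4}\E^{C\theta_p\sigma^2t}.
\end{equation}
\end{lemma}
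\begin{proof}
Let $\hat m(y,k)=\I k+\sum_{j=1}^Jc_j(y)(\I k)^{-j}$ be the series \eqref{mexp} for $q_0$, truncated at $J=4p+4$. The $c_j$ are real. The function $\hat\psi=\exp\int_y\hat m$ solves the Schr\"odinger equation with a potential $q_0+O(|k|^{-J})$. Hence $(|\hat\psi|^2\im\hat m)'\le-\tau|\hat\psi|^2/2$, and $\im\hat m>0$ gives $\int_y^\infty|\hat\psi|^2\le2\im\hat m/\tau$. Green's formula for $\hat\psi$ and $\psi_+$ yields
\[
|m_+-\hat m|\le C|k|^{-J}\tau^{-1}(|m_+|+|\hat m|),
\]
so $m_+=\hat m(y,k)+O(\tau)$. Likewise $m_-=-\hat m(y,-k)+O(\tau)$. Since $\overline{\hat m(y,-k)}=\hat m(y,\bar k)$, this and \eqref{ident} prove \eqref{wkb1}.

The first bound in \eqref{wkb2} is trivial for bounded $z$. For large $\la$ and $|\tau|\ge\la^{-p-1}$ it follows from \eqref{wkb1}, with prefactor $C|k|$ and exponent $C|y\tau/k|$. For smaller $|\tau|$ it follows by variation of constants from the point $\la+\I\la^{-p-1}$. The second bound follows from the first, \eqref{local}, and Lemma \ref{gron} with $\omega=1/\cosh(C'\theta_px)$ and $C'$ large.
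\end{proof}

\subsection{Growth of the solution}
\begin{lemma}\label{growth}
For all $j\ge0$ and $\eps>0$ we have $\|\partial_x^jq(\cdot,s)\|_\infty\le C_{j,\eps}t^\eps$ for $0\le s\le t$.
\end{lemma}
\begin{proof}
By translation it suffices to consider $x=0$. Fix integers $n\ge2$, $J\ge1$, and put $\Lambda=C+(tN)^{1/n}$ with $C$ large. For $\la\ge\Lambda$ we have $\sigma^2t\le C\la^{n+1}$. By \eqref{wkb2} with $p=n+1$ and Cauchy's estimate, there is $P=P(n)\ge n+2$ such that $\Phi=\Phi(0,s;\cdot)$ satisfies
\[
\|\Phi\|+\|\partial_z\Phi\|\le C\la^P,\qquad |\tau|\le\la^{-n-2}.
\]
Let $\tau$ be comparable to $\la^{-4P-2J-6}$. By \eqref{wkb1}, $M(0,0;z)=\I A+O(\tau)$, where $A$ is real symmetric and $\la^{-1}\le A\le\la$. Thus
\[
G(0,s;z)=\I\big(\Phi(\la)A\Phi(\la)^\top\big)_{11}+O(\tau\la^{2P+1}).
\]
The first term has modulus at least $\la^{-2P-1}/C$, since $\det\Phi=1$. Hence $\arg G-\pi/2=O(\la^{-J-3})$.

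Now $\frac1\pi\arg G-\frac12$ is the Poisson integral of its boundary value $\eta$, and $|\eta|\le\frac12$. For $f\in C^1$ supported in $[\la,\la+2]$, convolution with the Poisson kernel changes $f$ by at most $C\sqrt\tau\|f\|_{C^1}$ in $L^1$. So for such $f$,
\[
\Big|\int f\eta\Big|\le C\la^{-J-3}\|f\|_{C^1},\qquad \la\ge\Lambda .
\]
We use this in the exponential Herglotz representation, as in the trace formulas of \cite{GS}. For $z=-C_0-\kappa^2$, summing over a smooth partition of unity into unit intervals, we get
\[
\log(2\kappa G)=\int_{-C_0}^\infty\frac{\eta(\la)\,d\la}{\la+C_0+\kappa^2}=\sum_{j=1}^Jb_j\kappa^{-2j}+o(\kappa^{-2J}),\qquad |b_j|\le C\Lambda^j .
\]
By the standard expansion of $G$, $b_1=-\tilde q/2$, and $b_j$ is a nonzero multiple of $\partial_x^{2j-2}q$ plus a polynomial in derivatives of order at most $2j-4$. The bound on $b_1$ gives $N\le C+C(tN)^{1/n}$. Thus $N\le Ct$ and $\Lambda\le Ct^{2/n}$. As $n$ and $J$ are arbitrary, the claim follows by induction and interpolation.
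\end{proof}

\begin{remark}
Applied to compactly supported truncations of $q_0$, the lemma gives by compactness a smooth solution for every $q_0\in C_b^\infty$. We claim no priority for this: global well-posedness for smooth non-decaying data is the subject of \cite{GWP}.
\end{remark}

\subsection{Growth of the transfer matrix}
The exponent in \eqref{wkb2} still contains the possibly unbounded factor $N$, which we now remove. Put $\vartheta=4k_0^3-6C_0k_0=4k^3+O(k^{-1})$ and
\[
\PP[\varphi](z)=\frac1\pi\int_\R\frac{\im k_0}{|s-k_0|^2}\varphi(s)\,ds,\qquad
\ell=\log(t\jb z)+\log^+\frac1{|\tau|}.
\]
The last term is omitted for real $z<-C_0$. Functions of $\la\ge-C_0$ are regarded as functions of $s$ via $\la=s^2-C_0$. By Lemma \ref{growth}, the error in \eqref{key} is $O(\ell)$.

\begin{theorem}\label{poisson}
There are functions $\varphi_{x,t}$ with $|\varphi_{x,t}(s)|\le C(1+|s|)^{-8}$ such that
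\[
h(x,t;z)-h(x,0;z)=-t\im\vartheta+t\,\PP[\varphi_{x,t}](z)+O(\ell^2),
\]
uniformly for $z\in\Omega$, $x\in\R$ and $t\ge1$.
\end{theorem}
\begin{proof}
We may take $x=0$. Write $h=h(0,t;\cdot)$, $S=\log\|\Phi(0,t;\cdot)\|$ and $f=h+t\im\vartheta$.

\emph{Step 1: a Poisson representation.} Put
\[
b(z)=\sum_{t'\in\{0,t\}}2\log\Big|N+\sqrt{m_+(0,t';-C_0)-m_+(0,t';z)}\Big| .
\]
The radicands omit $(-\infty,0]$ on $\Omega$, so the roots have positive real part. Hence $b$ is the Poisson integral of its boundary values, and $0\le b\le C\ell$. From $\psi_+(0,t)\mathbf e_+(0,t)=\Phi\,\mathbf e_+(0,0)$ we get $|h|\le S+b$.

For fixed $t$ we have $S=O(\jb z^{3/2})$ by Lemma \ref{gron}, and $S=O(\log\jb\la)$ on $[-C_0,\infty)$ by \eqref{wkb2}. By \eqref{mexp} and \eqref{lax}, $f\to0$ at infinity outside any sector about $\R_+$. Applying the Phragm\'en--Lindel\"of principle to $\pm f-b$ in two narrow sectors adjacent to $\R_+$, we obtain $|f|\le b+O(\log|k_0+2\I|)$ on $\Omega$. So $f$ is the Poisson integral of its boundary values, whose modulus is at most $S+b$. Thus
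\begin{equation}\label{rep}
h=-t\im\vartheta+\PP[\varphi]+O(\ell),\qquad |\varphi|\le S .
\end{equation}
It remains to prove that
\[
S(\la)\le CW(\la),\qquad W(\la)=t\jb\la^{-4}+\log^2(t\jb\la),\qquad\la\ge-C_0 .
\]
Suppose not. Then along a sequence of solutions and times, $A_n=\max S/W\to\infty$. Let the maximum be attained at $\la_n$, and put $s_n=S(\la_n)=A_nW(\la_n)$. By \eqref{wkb2}, $t\to\infty$ along the sequence. By \eqref{key} and \eqref{rep},
\begin{equation}\label{major}
\max(S,|h|)\le A_n\PP[W]+t|\im\vartheta|+C\ell\qquad\text{off }\R .
\end{equation}

\emph{Step 2: bounded energies.} Suppose $\la_n$ has a bounded subsequence. Along it, $s_n\ge A_nt/C$. Average \eqref{major} over the circle $|z-\la_n|=r$. Since $S$ is subharmonic, we get $s_n\le A_nt(\eps_r+o(1))+C_rt$, where $\eps_r\to0$ as $r\to\infty$. This is a contradiction for large $r$.

\emph{Step 3: high energies.} So $\la_n\to\infty$. Put $z=\la_n+\la_n^{-6}\zeta$ with $|\zeta|\le1$. On this disc
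\[
\PP[W]=(1+o(1))W(\la_n),\quad t\im\vartheta=o(s_n),\quad \ell=o(s_n)\big(1+\log|\im\zeta|^{-1}\big).
\]
The mean of $S/s_n$ over the disc is at least $1$, so \eqref{major} forces $S/s_n\to1$ in $L^1$. By \eqref{key}, also $|h|/s_n\to1$. As $h$ is harmonic in each half disc and even in $\tau$, a subsequence of $h/s_n$ converges off the real axis to a constant $\pm1$.

Now take $y_n=\mp s_n\la_n^{13/2}$. By \eqref{wkb1}, $h(y_n,0;z)/s_n\to\pm|\im\zeta|/2$. Hence \eqref{key} gives
\[
s_n^{-1}\log\|\Phi(0,t;z)\Phi(y_n,0;z)^{-1}\|\to1-\tfrac12|\im\zeta| .
\]
The convergence is dominated, by \eqref{major} and \eqref{wkb2} with $p=7$. The functions on the left are subharmonic but their limit is not, a contradiction.
\end{proof}

\subsection{Conservation laws}
For $z=-C_0-\kappa^2$ with $\kappa^2\ge2N$, the function $w=m_++\kappa$ solves $w'=\tilde q+2\kappa w-w^2$, and $|w|\le N/\kappa$ by comparison with constant potentials. Integrating from $+\infty$ gives $w=-\tilde q/(2\kappa)+O(\|\tilde q\|_{C^1}\kappa^{-2})$. Inserting this into the term $w^2$, we find
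\begin{equation}\label{mkappa}
m_+=-\kappa-\frac{\tilde q}{2\kappa}+\frac{\tilde q^2}{8\kappa^3}+\frac{w'}{2\kappa}+O\big(\|\tilde q\|_{C^1}^2\kappa^{-4}\big).
\end{equation}

\begin{corollary}\label{moments}
Fix $R>0$, let $-Rt\le x_1<x_2\le Rt$, and put $J_j(t)=\int_{x_1}^{x_2}\tilde q(x,t)^jdx$ and $\varphi=\varphi_{x_2,t}-\varphi_{x_1,t}$. Then, as $t\to\infty$,
\[
\frac{J_1(t)-J_1(0)}t=-\frac2\pi\int\varphi\,ds+o(1),\qquad
\frac{J_2(t)-J_2(0)}t=-\frac8\pi\int s^2\varphi\,ds+o(1).
\]
\end{corollary}
\begin{proof}
Integrate \eqref{mkappa} over $[x_1,x_2]$ at the times $t$ and $0$. Compare the difference with Theorem \ref{poisson}, using
\[
\pi\PP[\varphi]=\kappa^{-1}\int\varphi\,ds-\kappa^{-3}\int s^2\varphi\,ds+O(\kappa^{-5}).
\]
For $\kappa=t^{1/4}$ and $\kappa=2t^{1/4}$, all errors are $O(t^\eps)=o(t\kappa^{-3})$ by Lemma \ref{growth}. Solving the two resulting linear equations gives the claim.
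\end{proof}

\section{The growth rate of the Weyl solutions}
Consider smooth solutions $q_n$ with data in $\mathcal B$, and times $t_n\to\infty$, such that
\begin{equation}\label{seq}
\frac1{t_n}\int_{-Yt_n}^{Yt_n}|q_n(x,0)-\qs(x)|^2dx\to0\qquad\text{for every }Y>0 .
\end{equation}
The objects associated with $q_n$ carry the index $n$.

Let $y_n/t_n\to y$. For all $x$ between $0$ and $y_n$ outside a set of measure $o(t_n)$, the translate $q_n(x+\cdot,0)$ is close in $L^2_{\rm loc}$ to the constant $\qs(x)$. Since $m_+$ is continuous in the potential and bounded on $\mathcal B$ for fixed $z$,
\begin{equation}\label{init}
\frac{h_n(y_n,0;z)}{t_n}\to u^0_y(z):=\begin{cases}-y\im k,&y\ge0,\\-y\im k_1,&y\le0 .\end{cases}
\end{equation}
By \eqref{key} and dominated convergence, this holds in $L^1_{\rm loc}(\C)$.

\begin{theorem}\label{rate}
Assume \eqref{seq} and let $x_n/t_n\to v\in\R$. Then $h_n(x_n,t_n;\cdot)/t_n\to u_v$ in $L^1_{\rm loc}(\C)$, and hence locally uniformly in $\Omega$.
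\end{theorem}
\begin{proof}
By Theorem \ref{poisson}, every subsequence has a further subsequence which converges in $L^1_{\rm loc}$ to a function
\[
u=u^0_v-\im\vartheta+\PP[\varphi],\qquad |\varphi|\le C(1+|s|)^{-8}.
\]
Thus $u$ is even in $\tau$, and $u-u_v$ is bounded and vanishes at infinity. By \eqref{key} and \eqref{init}, up to a null set,
\begin{equation}\label{sub}
|u-u^0_y|\ \text{ is subharmonic on $\C$ for every }y\in\R .
\end{equation}
On a compact subset of $\C\setminus[0,\infty)$ we have $u-u_y^0>0$ for large $y>0$. So $u$ is subharmonic off $[0,\infty)$, and we use its upper semicontinuous representative there. Taking $y<0$ large shows in the same way that $u$ is superharmonic, hence harmonic, off $[-c^2,\infty)$.

Let $u^*$ be the nontangential boundary value of $u$. We claim that
\begin{equation}\label{signs}
u^*\le0\ \text{ a.e.\ on }(-c^2,\infty),\qquad u^*\ge0\ \text{ a.e.\ on }(0,\infty).
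\end{equation}
Let $I_y(r)$ be the mean of $|u-u_y^0|$ over the circle $|z-\la|=r$. It is nondecreasing in $r$. For a.e.\ real $\la$ the Riesz measure of $|u|$ gives mass $O(r)$ to the disc $|z-\la|\le2r$, and then $I_0(2r)-I_0(r)=O(r)$ as $r\to0$. Suppose such a point has $\la>-c^2$ and $u^*(\la)>0$, and let $y<0$. The difference $|u-u_y^0|-|u|$ is $O(r)$ on the circle, and equals $-u_y^0$ on all but a fraction $o(1)$ of it. Hence
\[
I_y(r)=I_0(r)-\frac{|y|\,r}{\pi k_1(\la)}+o(r).
\]
For large $|y|$ this contradicts $I_y(2r)\ge I_y(r)$. The second claim in \eqref{signs} follows in the same way with $y>0$.

By \eqref{signs}, $u$ tends to zero at each point of $(0,\infty)$, and $u\le0$ on $(-c^2,0)$. The bounded function $u-u_v$ is subharmonic off $\Sigma_v$. Its upper limit is at most zero at infinity, and on $\Sigma_v$ except possibly at $-c^2$ and $0$. The extended maximum principle gives $u\le u_v$.

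For the reverse inequality, consider the closed set
\[
Z=\{-c^2\}\cup\{\la\in(-c^2,0):u(\la)=0\}\cup[0,\infty).
\]
Near a point where $u<0$, the function $-u$ is subharmonic by \eqref{sub} with $y=0$. So $u$ is harmonic off $Z$. By the continuity principle \cite[Thm.~3.1.3]{Ra}, a subharmonic function is continuous at each point where its restriction to the support of its Riesz measure is continuous. Hence $u\to0$ at all points of $Z\setminus\{-c^2,0\}$. By property (iii), $u_v-u$ is subharmonic off $Z$ and has upper limit at most zero at these points. Thus $u_v\le u$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $\mathcal B\subset C_b^\infty$ be bounded and let $\eps,R>0$. There is $\delta>0$ with the following property. If $q$ is a smooth solution with $q_0\in\mathcal B$, if $t\ge1/\delta$, and if
\[
\frac1t\int_{-t/\delta}^{t/\delta}|q_0-\qs|^2dx\le\delta,
\]
then there is a Lipschitz function $\Delta=\Delta(x)$ with $|\Delta'|\le\eps$ such that
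\[
\frac1t\int_{-Rt}^{Rt}|q(x,t)-\qm(x,t)|^2dx\le\eps .
\]
\end{theorem}

\begin{corollary}\label{iff}
The initial data of a smooth solution satisfy \eqref{cesaro} if and only if there is a phase shift $\Delta(x,t)$ such that, as $t\to\infty$,
\[
\|\partial_x\Delta(\cdot,t)\|_\infty\to0,\qquad
\frac1t\int_{-Rt}^{Rt}|q(x,t)-\qm(x,t)|^2dx\to0\quad\text{for every }R>0 .
\]
\end{corollary}

Norms and distances of local profiles are taken in $\mathcal H=L^2(\R,\frac12\E^{-|y|}dy)$.

\begin{theorem}\label{counter}
There is a bounded smooth solution with $q_0(-\infty)=-c^2$, $q_0(+\infty)=0$ and $q_0-\qs\in L^p(\R)$ for all $p>2$, and there are points with $t_j\to\infty$ and $x_j/t_j\to0$, such that
\[
\liminf_{j\to\infty}\dist\big(q(x_j+\cdot,t_j),\T_{x_j/t_j}\big)>0 .
\]
In particular, there is no $\Delta$ with $\|\partial_x\Delta\|_\infty\to0$ for which $q-\qm\to0$ uniformly in a sector about $x=0$.
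\end{theorem}

Theorem \ref{counter} is proved in the appendix. For Theorem \ref{main} it suffices to construct $\Delta$ for large $n$ along any sequence satisfying \eqref{seq}. Put $Q_n^v=q_n(vt_n+\cdot,t_n)$. We first show that
\begin{equation}\label{dist}
\int_{-R}^R\dist(Q_n^v,\T_v)^2dv\to0 ,
\end{equation}
and we may pass to subsequences in doing so.

\subsection{Identification of the local limits}
Let $\mathcal X$ be the set of triples $(v,Q,r)$ with $|v|\le R$, $Q\in\mathcal H$ real, $L_Q\ge1-C_0$ and $\|Q\|\le r$, with the weak topology in $Q$. The sets $\{r\le r_0\}$ are compact and metrizable. By Corollary \ref{moments} and Lemma \ref{growth},
\begin{equation}\label{tight}
\int_{-R}^R\|Q_n^v\|^2dv=\frac1{t_n}\int_{-Rt_n}^{Rt_n}q_n(x,t_n)^2dx+o(1)=O(1).
\end{equation}
So the images of Lebesgue measure under $v\mapsto(v,Q_n^v,\|Q_n^v\|)$ are tight, and we may assume that they converge to a measure $\nu$ on $\mathcal X$. Translating $Q_n^v$ by $y$ amounts to changing $v$ by $y/t_n$. Hence the distribution of $(v,Q)$ under $\nu$ is invariant under translations of $Q$.

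Fix $v_1<v_2$ in $[-R,R]$ and $\tau>0$, and put $\gamma=u_{v_1}-u_{v_2}$. We integrate \eqref{ident} over $[v_1t_n,v_2t_n]$ at time $t_n$. The boundary terms are $o(t_n)$ by \eqref{poly} and Lemma \ref{growth}. Theorem \ref{rate} therefore gives
\[
\int_{v_1}^{v_2}\frac{dv}{2\im m_\pm}\to\frac\gamma\tau,\qquad\int_{v_1}^{v_2}\im G\,dv\to\partial_\tau\gamma,
\]
where $m_\pm$ and $G$ belong to $Q_n^v$ and are evaluated at $y=0$. Following Kotani \cite{K84}, we use
\[
\frac1{4\im m_+}+\frac1{4\im m_-}\ge\frac1{\im(m_++m_-)}=\im G+\frac{(\re G)^2}{\im G}.
\]
Since $G$ is continuous on $\mathcal X$, we obtain
\[
\int_{v_1<v<v_2}\im G\,d\nu\le\partial_\tau\gamma,\qquad
\int_{v_1<v<v_2}\frac{(\re G)^2}{\im G}\,d\nu\le\frac\gamma\tau-\partial_\tau\gamma .
\]
Now let $\tau\to0$, and note that $\Sigma_{v_2}\subset\Sigma_{v_1}$. The first right-hand side tends to zero locally uniformly off $\Sigma_{v_1}$, where $\gamma$ is harmonic and even in $\tau$. The second tends to zero in the interior of $\Sigma_{v_2}$, where $\gamma$ vanishes and extends by odd reflection.

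By Fatou's lemma and Stieltjes inversion, for $\nu$-a.e.\ point with $v_1<v<v_2$, the measure of $G$ is supported in $\Sigma_{v_1}$ and $\re G=0$ a.e.\ on $\Sigma_{v_2}$. We apply this to all rational $v_1,v_2$, and use the continuity of $a(v)$ and translation invariance. Lemma \ref{onegap} then shows that $Q\in\T_v$ holds $\nu$-a.e.

\subsection{Convergence in mean square}
Let $z=-C_0-\kappa^2$. By the Riccati equation and \eqref{tight}, $\int_{-R}^Rm_+^2\,dv$ is bounded in $n$. So $m_+$ is uniformly integrable, and Theorem \ref{rate} gives
\[
\int m_+\,d\nu=u_R-u_{-R}=u_R^0-u_{-R}^0+\lim_n\PP[\varphi_{Rt_n,t_n}-\varphi_{-Rt_n,t_n}].
\]
Compare the coefficients of $\kappa^{-1}$ and $\kappa^{-3}$ as $\kappa\to\infty$. On the left we use \eqref{mkappa}, where the term $w'$ drops out by translation invariance. On the right we use \eqref{seq} and Corollary \ref{moments}. The result is
\[
\int(Q(0)+C_0)^jd\nu=\lim_n\frac1{t_n}\int_{-Rt_n}^{Rt_n}\tilde q_n(x,t_n)^jdx,\qquad j=1,2 .
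\]
Hence the left-hand side of \eqref{tight} tends to $\int Q(0)^2d\nu=\int\|Q\|^2d\nu$.

Write $\dist(Q,\T_v)^2=\|Q\|^2+F(v,Q)$, where
\[
F(v,Q)=\min_{P\in\T_v}\big(\|P\|^2-2\langle Q,P\rangle\big).
\]
The function $F$ is continuous on $\mathcal X$ for $v\ne4c^2$, and $|F|\le C(1+\|Q\|)$. Therefore $\int F(v,Q_n^v)\,dv\to\int F\,d\nu=-\int\|Q\|^2d\nu$. This proves \eqref{dist}.

\subsection{Construction of the phase shift}
\begin{proof}[Proof of Theorem \ref{main}]
We may assume $R>6c^2$. Fix a small $\eps'>0$ and a large $d$. Since $\qm$ and all profiles are bounded by $2c^2$, \eqref{dist} shows that the points with $x/t_n\notin[-6c^2+\eps',4c^2-\eps']$ contribute at most $C\eps'+o(1)$ to the mean square error, for any $\Delta$.

Cover the remaining interval by consecutive blocks of length $d$. By \eqref{dist} and averaging over the position of this grid, we can arrange that on each block $q_n(\cdot,t_n)$ is approximated by an element of the corresponding $\T_v$, with total square error $o(t_n)$. By Section 2.2, this element equals $\qm+O(t_n^{-1})$ on the block, for some constant $\Delta\in[0,2\pi]$.

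Interpolate linearly between these constants on the last $2\pi/\eps$ units of each block, and continue $\Delta$ as a constant on both sides. Then $|\Delta'|\le\eps$, and the mean square error is at most $C\eps'+C/(\eps d)+o(1)$. This is less than $\eps$ for suitable $\eps'$, $d$ and large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If \eqref{cesaro} holds, apply Theorem \ref{main} with $\eps\to0$ and $R\to\infty$ sufficiently slowly as $t\to\infty$. Conversely, the asymptotics and Corollary \ref{moments} give
\[
\int_0^{Rt}q_0^2\,dx\le\int_0^{Rt}q(x,t)^2dx+Ct+o(t)\le C't+o(t),
\]
with $C'$ independent of $R$. So $\limsup_{Y\to\infty}Y^{-1}\int_0^Yq_0^2\,dx\le C'/R$ for every $R$. The same argument applies to $(q_0+c^2)^2$ on the left.
\end{proof}

\section{Discussion}
Corollary \ref{iff} shows that, among smooth data, condition \eqref{cesaro} cannot be weakened. Theorem \ref{counter} shows that the conclusion cannot be made uniform, even for bounded solutions whose data converge at $\pm\infty$. The obstruction is a sequence of wave packets which are initially small and far away, and which later focus inside the shock wave.

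Our proof uses compactness. It gives neither a rate of convergence nor a formula for $\Delta$, and the transmission coefficient which determines the phase in \cite{EGKT}, \cite{EPT} need not exist under \eqref{cesaro}. For exponentially decaying data, the results of \cite{P} and \cite{EPT} therefore remain more precise than ours.

\appendix
\section{Failure of uniform asymptotics}
We prove Theorem \ref{counter} by multiplying a spectral density by infinitely many oscillating factors of Bernstein--Szeg\H o type. Riesz products have been used for a related purpose in the theory of orthogonal polynomials \cite{Kh}.

\subsection{Reflectionless solutions}
Here $\kappa(z)=\sqrt{-z}$ with $\re\kappa\ge0$, and $e(z)=\E^{4\kappa^3t-\kappa x}$. A \emph{weight} is a function $\rho$ on $(-c^2,0)$ which is analytic off a finite set and satisfies $C_\rho^{-1}\le\rho/\kappa\le C_\rho$. Let $\mathcal K\ge0$ be the operator on $L^2(\rho\,ds)$ with kernel $e(\la)e(s)/(\kappa(\la)+\kappa(s))$. Put $\phi=(1+\mathcal K)^{-1}e$ and
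\begin{gather*}
I=-\partial_x\log\det(1+\mathcal K)=\int e\phi\rho\,ds,\qquad q^\rho=2\partial_xI,\\
\phi(z)=e(z)\Big(1-\int\frac{e\phi\rho\,ds}{\kappa(z)+\kappa(s)}\Big),\quad
\psi(z)=\frac1{2\kappa(z)e(z)}\Big(1+\int\frac{e\phi\rho\,ds}{\kappa(z)-\kappa(s)}\Big).
\end{gather*}
With a finite sum of point masses in place of $\rho\,ds$, these are the classical multisoliton formulas. Multisolitons with spectrum in $[-c^2,\infty)$ take values in $[-2c^2,0]$, and each of their derivatives is bounded in terms of $c$ alone (Lundina and Marchenko, see \cite{Ma} and also \cite{Ry25}).

Passing to the limit in the Fredholm series, we find that $q^\rho$ is a smooth solution with the same bounds and with spectrum in $[-c^2,\infty)$. It converges locally uniformly if $\rho$ converges weakly with $C_\rho$ bounded. Moreover, $\phi$ and $\psi$ are multiples of $\psi_+$ and $\psi_-$, and
\begin{equation}\label{Gform}
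G=\phi\psi=\frac1{2\kappa(z)}\Big(1+\int\frac{2\kappa\phi^2\rho\,ds}{s-z}\Big),\qquad
\int\kappa\phi^2\rho\,ds=-\frac{q^\rho}4\le\frac{c^2}2 .
\end{equation}
On the upper side of $(-c^2,0)$ we have $\im\psi=\pi\rho\phi$, and hence
\begin{equation}\label{ReG}
G-\frac{\psi^2}{2\pi\I\rho}=\frac{\I|\psi|^2}{2\pi\rho}.
\end{equation}

\begin{lemma}\label{Lp}
At $t=0$ we have $\int_0^\infty|q^\rho|\,dx\le2\int\rho\,ds$. For $p>2$, the norm $\|q^\rho+c^2\|_{L^p(\R_-)}$ is bounded in terms of $c$, $p$ and $C_\rho$.
\end{lemma}
\begin{proof}
The first integral equals $2I(0)\le2\int\rho\,ds$. The function $\phi\,\E^{-\I k_1x}$ is bounded and holomorphic for $\im k_1>0$. At $k_1=\I s$ it equals $1-(I+c^2x/2)/s+O(s^{-2})$. For $z>0$ we have $|\phi|^2=2\kappa G\le1$. The Poisson inequality for its logarithm gives, as $s\to\infty$,
\[
-I(x)-\frac{c^2x}2\le\frac1\pi\int_{-c}^c\log^+|\phi|\,dk_1\le C .
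\]
The last step uses \eqref{Gform} and $\log^+|\phi|\le\kappa^2|k_1|\phi^2+\log^+(\kappa^{-2}|k_1|^{-1})$. Hence $\int_x^0(q^\rho+c^2)\le C$ for $x<0$.

Since $L_{q^\rho}\ge-c^2$, we can write $q^\rho+c^2=r'+r^2$ with $r$ real. Then $r$ and its derivatives are bounded in terms of $c$, and $\|r\|_{L^2(\R_-)}\le C$. The Gagliardo--Nirenberg inequality bounds $r'$ in $L^p(\R_-)$ for every $p>2$.
\end{proof}

\subsection{A reflection lemma}
We shall use that holomorphic functions bounded by $C|\tau|^{-2}$ in a disc are locally bounded there. This follows from the subharmonicity of their logarithms.

\begin{lemma}\label{refl}
Let $U$ be a disc with real center, $\gamma>0$ and $r_n\to\infty$. Let $F_n,G_n$ be holomorphic in the upper half of $U$ and continuous up to $\R$, with $\re F_n=\re G_n$ on $U\cap\R$. Suppose that, uniformly,
\[
|F_n|\le\E^{o(r_n)-\gamma r_n\tau},\qquad|G_n|\le\min(\E^{o(r_n)},C/\tau).
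\]
Then the functions $H_n=G_n-F_n$, extended holomorphically by $H_n(\bar z)=-\overline{H_n(z)}$, are locally bounded in $U$, uniformly in $n$.
\end{lemma}
\begin{proof}
Define $F_n$ and $G_n$ in the lower half of $U$ by the same rule. Let $d<\gamma$ be small and $0<\tau<d/2$. Integrating over the boundary of the rectangle $|\re s-\la|\le2d$, $|\im s|\le d$, we have
\[
\E^{r_n\tau^2}H_n(z)=\frac1{2\pi\I}\oint\frac{\E^{-r_n(s-\la)^2}}{s-z}\big(G_n(s)-F_n(s)\big)\,ds .
\]
The vertical sides and the term $F_n$ contribute $o(1)$. In the term $G_n$, move the horizontal sides to $\im s=\pm\tau/2$, collecting the residue $\E^{r_n\tau^2}G_n(z)$. This gives $|H_n(z)|\le C\tau^{-2}$.
\end{proof}

\subsection{Insertion of a wave packet}
Let $a=a(0)$. Let $X$ be the period of the elements of $\T_0$, and $\bar Q$ their common integral over a period. Fix a compact interval $A_\infty\subset(-c^2,-a^2)$ of positive length.

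\begin{lemma}\label{step}
There is $\delta>0$ with the following property. Let $A$ be a compact interval with $A_\infty\subset A\subset(-c^2,-a^2)$, and let $\rho$ be a weight which is analytic near $A$. Then there are weights $\rho_n$, analytic in the interior of $A$, with $\frac12\le\rho_n/\rho\le\frac32$ and $\rho_n\to\rho$ weakly, and points with $t_n\to\infty$, $x_n/t_n\to0$, such that
\[
\int_{x_n}^{x_n+X}q^{\rho_n}(x,t_n)\,dx\le\bar Q-\delta,\qquad
\sup_{x\le0}|q^{\rho_n}(x,0)-q^\rho(x,0)|\to0 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: definition of $\rho_n$.} By Lemma \ref{Lp}, $q^\rho$ satisfies \eqref{cesaro}. By \eqref{dist} we can choose the points so that $q^\rho(x_n+\cdot,t_n)\to Q\in\T_0$ locally uniformly. At $(x_n,t_n)$, uniformly for $z$ near $A$ with $\tau\ge0$,
\begin{equation}\label{expo}
|\phi|\le\E^{t_n(o(1)+u_0)},\qquad|\psi|\le\E^{t_n(o(1)-u_0)} .
\end{equation}
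Away from $\R$ this follows from Theorem \ref{rate}. Close to $\R$ it holds because the subharmonic functions $t_n^{-1}\log\|\Phi\|$ converge in $L^1_{\rm loc}$ to $|u_0|$, which is continuous and vanishes on $\Sigma_0$.

By \eqref{slope} and \eqref{ReG}, Lemma \ref{refl} applies to $G_n=\phi\psi$ and $F_n=\psi^2/(2\pi\I\rho)$. So $H_n$ converges uniformly near $A$ to the continuation $G_Q$ of $G(0;\cdot)$ for the potential $Q$. By the proof of Lemma \ref{onegap}, $G_Q$ does not vanish on $A$.

Put $\Theta_n=-F_n/H_n$. It has no zeros, and $|\Theta_n|=1$ on the real axis by \eqref{ReG}. The harmonic functions $t_n^{-1}\log|\Theta_n|$ are bounded, because $H_n=\psi(\phi-\psi/(2\pi\I\rho))$ is bounded below. They vanish on $\R$ and tend to $-2u_0$ for $\tau>0$. By reflection they converge with all derivatives up to $\R$. In view of \eqref{slope}, it follows that $|\Theta_n|\le1$ for $\tau\ge0$ near $A$. Integration by parts also shows that $\Theta_n^j\to0$ weakly on $A$ for each $j\ne0$.

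For $0<\beta\le1/6$ put $\rho_n=(1+f_n)\rho$, where $f_n=0$ off $A$ and
\[
1+f_n=\frac{1-\beta^2}{(1+\beta\Theta_n)(1+\beta/\Theta_n)}=\re\frac{1-\beta\Theta_n}{1+\beta\Theta_n}=\sum_{j\in\mathbb Z}(-\beta)^{|j|}\Theta_n^j\quad\text{on }A .
\]
Then $|f_n|\le3\beta$ and $f_n\to0$ weakly. We write $I_n$, $\phi_n$, $\psi_n$ for the objects belonging to $\rho_n$.

\emph{Step 2: the packet at time $t_n$.} The operator $P=\mathcal K(1+\mathcal K)^{-1}$ satisfies $\|P\|\le1$ and $\partial_xP=-\phi\otimes\phi$. Replacing $\rho$ by $\rho_n$ multiplies the determinant by $\det(1+Pf_n)$. Hence
\begin{equation}\label{pert}
I_n-I=\langle\phi,f_n(1+Pf_n)^{-1}\phi\rangle=\int_Af_n\phi^2\rho\,d\la+O(\beta^2).
\end{equation}
By \eqref{Gform}, the implied constant depends only on $c$. At $(x_n,t_n)$ we have $\pi\rho\phi^2=\im G_n=|H_n|(1-\re\Theta_n)$. So the integral in \eqref{pert} tends to $\frac\beta\pi\int_A|G_Q|\,d\la$.

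Repeat the construction of $H_n$ and $\Theta_n$ at $(x_n+X,t_n)$, obtaining $H_n^X$ and $\Theta_n^X$. The quotient
\[
\frac{\Theta_n^X}{\Theta_n}=\frac{\psi(x_n+X)^2}{\psi(x_n)^2}\,\frac{H_n}{H_n^X}
\]
and its inverse are $O(\tau^{-2})$ by \eqref{poly}, on both sides of $\R$ by reflection. Hence it converges uniformly on $A$ to $\chi^2$, where $\chi$ is a Floquet multiplier of $Q$. So at $(x_n+X,t_n)$ the integral in \eqref{pert} tends to $\frac\beta\pi\int_A|G_Q|\re\chi^2\,d\la$. Altogether,
\[
\int_{x_n}^{x_n+X}q^{\rho_n}(x,t_n)\,dx=\bar Q-\frac{2\beta}\pi\int_A|G_Q|(1-\re\chi^2)\,d\la+O(\beta^2)+o(1).
\]
Inside the band $|\chi|=1$ and $\chi\neq\pm1$. Moreover $|G_Q|$ is bounded below on $A_\infty$, uniformly in $Q\in\T_0$. Thus a small $\beta$, depending only on $c$ and $A_\infty$, gives the first assertion for large $n$.

\emph{Step 3: the packet at time $0$.} Since $q^{\rho_n}\to q^\rho$ locally uniformly and $q^\rho(-\infty,0)=-c^2$, it suffices to show that $q^{\rho_n}(-r_n,0)\to-c^2$ whenever $r_n\to\infty$. We may assume that $t_n/r_n\to\theta\in[0,\infty]$, and that $q^{\rho_n}(-r_n+\cdot,0)\to\hat Q$ locally uniformly. Let $\hat G$ be $G(0;\cdot)$ for $\hat Q$. By \eqref{Gform}, its measure is supported in $[-c^2,\infty)$ and $\re\hat G=0$ on $(0,\infty)$. We show that $\re\hat G=0$ a.e.\ on $(-c^2,0)$. The exponential representation then gives $\hat G=\frac12(-c^2-z)^{-1/2}$, so $\hat Q(0)=-c^2$.

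Let $\la_0\in(-c^2,0)\setminus\partial A$ be a point of analyticity of $\rho$. If $\la_0\notin A$, read $\beta=0$ below. We first check that the Cauchy data of $\phi_n$ and $\psi_n$ at $(0,0)$ are bounded near $\la_0$ for $\tau\ge0$. They are $O(\tau^{-2})$ by their definition and \eqref{poly}. The functions $\phi_n$ and $\psi_n-\I\pi\rho\frac{1-\beta\Theta_n}{1+\beta\Theta_n}\phi_n$ are real on the axis, hence extend holomorphically, and boundedness follows.

By Lemma \ref{Lp}, \eqref{seq} holds for $q^{\rho_n}$ with $r_n$ in place of $t_n$. So \eqref{init} gives, as in \eqref{expo}, at the point $(-r_n,0)$
\[
|\phi_n|\le\E^{r_n(o(1)+\im k_1)},\qquad|\psi_n|\le\E^{r_n(o(1)-\im k_1)} .
\]
On $A$ put $\alpha=2k_1\partial_\tau u_0$. Near $\la_0\in A$, the ratio of $-\log|\Theta_n|$ to $2r_n\im k_1$ is close to $\theta\alpha(\la_0)$. By \eqref{slope}, $\alpha$ is strictly monotone, so $\theta\alpha(\la_0)=1$ for at most one $\la_0$.

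If $\la_0\notin A$ or $\theta\alpha(\la_0)<1$, take $F_n=\psi_n^2/(2\pi\I\rho_n)$, with $1/\rho_n$ continued analytically. It is $O(|\psi_n|^2)$ or $O(|\psi_n^2/\Theta_n|)$, respectively. If $\theta\alpha(\la_0)>1$, take
\[
\hat\psi_n=\psi_n+2\pi\I\rho\frac{\beta\Theta_n}{1+\beta\Theta_n}\phi_n,\qquad
F_n=\frac{\hat\psi_n^2}{2\pi\I\rho}+\phi_n(\psi_n-\hat\psi_n).
\]
Here $F_n=O(|\psi_n|^2+|\Theta_n\phi_n^2|)$, and $\im\hat\psi_n=\pi\rho\phi_n$ on $\R$.

In each case $\re F_n=\re(\phi_n\psi_n)$ on $\R$, and Lemma \ref{refl} applies with $G_n=\phi_n\psi_n$ in a small disc about $\la_0$. The functions $G_n-F_n$ are imaginary on $\R$ and converge to a holomorphic continuation of $\hat G$. Hence $\re\hat G(\la_0+\I0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose compact intervals $A_j\supset A_\infty$ in $(-c^2,-a^2)$, with $A_{j+1}$ in the interior of $A_j$. Let $\rho^{(1)}=\kappa$, and write $q^{(j)}=q^{\rho^{(j)}}$. Apply Lemma \ref{step} to $\rho^{(j)}$ and $A_j$. For a large $n$, let $\rho^{(j+1)}=\rho_n$ and call the corresponding point $(x_j,t_j)$. We can choose $n$ so that $t_j\ge j$, $|x_j|\le t_j/j$, and:
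\begin{enumerate}[(i)]
\item $\int\rho^{(j+1)}ds\le\int\rho^{(j)}ds+2^{-j}$;
\item at $t=0$, $\|q^{(j+1)}-q^{(j)}\|_{L^p(\R_-)}\le2^{-j}$ for all $p\ge2+1/j$;
\item $|q^{(j+1)}-q^{(j)}|\le2^{-j-1}\delta/X$ on $[-j,j]\times[0,j]$ and on the segments $[x_i,x_i+X]\times\{t_i\}$, $i<j$.
\end{enumerate}
For (ii) we interpolate between the uniform convergence in Lemma \ref{step} and the bounds of Lemma \ref{Lp}, which do not depend on $n$.

By (iii), $q^{(j)}$ converges locally uniformly to a smooth solution $q$ which is bounded together with its derivatives. By (i), (ii) and Lemma \ref{Lp}, $q_0-\qs\in L^p(\R)$ for all $p>2$. Since $q_0'$ is bounded, $q_0$ has the stated limits. Finally, (iii) gives
\[
\int_{x_j}^{x_j+X}q(x,t_j)\,dx\le\bar Q-\delta/2 .
\]
So $q(x_j+\cdot,t_j)$ stays at a positive distance from $\T_0$. As $\T_v$ depends continuously on $v$ near $0$, the proof is complete.
\end{proof}

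\end{document}
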